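\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\git}{/\!/}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Reductive quotients in \'etale homotopy]{Reductive quotients are colimits of finite quotients in \'etale homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

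\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let a connected reductive group $G$ act on a variety $X$ in characteristic $p$, with good quotient $X\git G$. We show that, after completion at any prime $\ell\ne p$, the \'etale homotopy type of $X\git G$ is the colimit of those of the finite quotients $X/G(\F_{p^n})$. We deduce that reductive quotients preserve mod $\ell$ equivalences. In particular the Conner conjecture holds in characteristic $p$: the quotient of affine space by any reductive group action is contractible away from $p$. We also show that, over a finite field containing the $\ell$th roots of unity, passing to the quotient by a split group creates no new Frobenius eigenvalue modulo $\ell$.
\end{abstract}

\section{Introduction}

Many moduli spaces are quotients, and one would like to read the homotopy type of a quotient from the variety upstairs. The first case is the symmetric power $\Sym^nX=X^n/S_n$. Tripathy \cite{Tri} proved that it commutes with \'etale realisation when $X$ is proper and normal, and he recorded a question of Carlsson: does the same hold for other finite group actions? Hoyois \cite{Hoy} removed properness and normality away from the characteristic, treating the strict quotient as a colimit of fixed loci over the orbit category.

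Moduli spaces of bundles, sheaves and representations, however, are quotients by reductive groups of positive dimension. Over $\mathbb C$ their topology is studied through a maximal compact subgroup. In characteristic $p$ there is no such subgroup, and \'etale slices do not exist in general \cite{BGM}. Our main result is that the discrete group $G(\overline{\F}_p)$ can take the place of the compact group, so that the reductive case of Carlsson's question reduces to the finite one.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $\ell\neq p$ is a prime. For a connected reductive group $G$ over $k$ we fix a split form over $\F_p$ and put $\Gamma_n=G(\F_{p^{n!}})$. These finite groups increase to $G(\overline{\F}_p)$.

\begin{thm}\label{main}
Let a connected reductive group $G$ act on a variety $X$ over $k$ with good quotient $X\git G$. Then the natural map
\[
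H^*(X\git G,\F_\ell)\longrightarrow \varprojlim_n H^*(X/\Gamma_n,\F_\ell)
\]
is an isomorphism. Equivalently, the $\ell$-completed \'etale homotopy type of $X\git G$ is the colimit of those of the $X/\Gamma_n$.
\end{thm}

There is no hypothesis of properness, normality or smoothness, no condition on the stabilisers, and no restriction on $p$. The quotients $X/\Gamma_n$ are coarse quotients, not stacks. The theorem allows us to carry statements about finite groups over to reductive groups. The most basic one is homotopy invariance. Write $H^*(f)$ for the relative mod $\ell$ cohomology of a morphism $f$.

\begin{thm}\label{invariance}
Let $G$ be a smooth affine group over $k$ with reductive identity component, and let $f:X\to X'$ be an equivariant morphism of varieties with good quotients. If $H^i(f)=0$ for all $i>r$, then $H^i(f\git G)=0$ for all $i>r$. In particular:
\begin{enumerate}
\item if $f$ is an isomorphism on mod $\ell$ cohomology, so is $X\git G\to X'\git G$;
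\item if $H^i(X,\F_\ell)=0$ for all $i>r$, then $H^i(X\git G,\F_\ell)=0$ for all $i>r$.
\end{enumerate}
\end{thm}

Conner conjectured, and Oliver proved \cite{Oli}, that the orbit space of a compact Lie group acting on Euclidean space is contractible. Kraft, Petrie and Randall \cite{KPR} deduced the corresponding statement for reductive groups acting on complex affine varieties. We obtain it in positive characteristic. Call a variety \emph{$\ell$-acyclic} if it has the mod $\ell$ cohomology of a point. Call it \emph{contractible away from $p$} if it is $\ell$-acyclic for every $\ell\ne p$ and has no nontrivial connected Galois cover of degree prime to $p$.

\begin{cor}\label{conner}
Let $G$ be as in Theorem~\ref{invariance}, acting on an affine variety $X$. If $X$ is $\ell$-acyclic, so is $X\git G$. If $X$ is contractible away from $p$, so is $X\git G$. In particular $\A^d\git G$ is contractible away from $p$ for every action of $G$ on $\A^d$, linear or not.
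\end{cor}

Two more consequences come from the Sylow subgroups of the $\Gamma_n$. The first is the analogue of the injectivity given by Oliver's transfer.

\begin{cor}\label{normaliser}
In the situation of Theorem~\ref{main}, let $N$ be the normaliser of a maximal torus. Then $H^*(X\git G,\F_\ell)\to H^*(X\git N,\F_\ell)$ is injective.
\end{cor}

\begin{cor}\label{frobenius}
Let a split connected reductive group $G$ act on a variety $X$ with good quotient, all over $\F_q$, and suppose $q\equiv1\pmod\ell$. Every eigenvalue of Frobenius on $H^i((X\git G)_{\overline{\F}_q},\overline{\F}_\ell)$ is an eigenvalue of Frobenius on $H^j(X_{\overline{\F}_q},\overline{\F}_\ell)$ for some $j\ge i$.
\end{cor}

\begin{rem}
We should say what is not proved. Unlike the theorem of \cite{Tri}, our results say nothing at the prime $p$. For Corollary~\ref{conner} this is to be expected, since no smooth variety of positive dimension in characteristic $p$ is \'etale contractible \cite{HSS}. We also do not address the questions of \cite{Tri} on motivic splittings and metastability.
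\end{rem}

Several ingredients are borrowed. The case $X=G$ of Theorem~\ref{main} is essentially the theorem of Friedlander and Mislin \cite{FM} on the cohomology of $G(\overline{\F}_p)$. For finite groups, Theorem~\ref{invariance} is Smith theory, which is known in the \'etale setting \cite{Sym}. The retraction onto closed orbits in Section~\ref{retraction} is an \'etale form of a theorem of Neeman \cite{Nee}, and base change for good moduli spaces in characteristic zero appears in work of Kinjo \cite{Kin}. Our proof of the retraction uses the approximation by proper maps of Davison and Meinhardt \cite{DM}, Teleman's perturbation of a linearisation by the flag variety \cite{Tel}, and Verdier's specialisation to the normal cone \cite{Ver}.

Section~\ref{definitions} fixes notation and lists the results we quote. Section~\ref{aside} explains the role of Frobenius and treats $X=G$. Section~\ref{topology} recalls the topological picture and proves what we need about finite groups. Section~\ref{reductions} reduces Theorem~\ref{main} to closed orbits, by means of a retraction theorem proved in Section~\ref{retraction}. Section~\ref{end} treats closed orbits and deduces all the statements above. Two standard lemmas are proved in the appendix.

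\section{Definitions and explanation of the statements}\label{definitions}

A \emph{variety} is a separated scheme of finite type over an algebraically closed field, not necessarily reduced. We put $\Lambda=\F_\ell$. Cohomology is \'etale, with coefficients in $\Lambda$ unless others are shown. For a geometric point $y:\Spec K\to Y$, with $K$ algebraically closed, $Y_{(y)}$ is the strict henselisation. For $X\to Y$ we write $X_y$ for the fibre and $X_{(y)}=X\times_YY_{(y)}$.

A \emph{good quotient} of $X$ by $G$ is an affine invariant morphism of varieties $\pi:X\to Y=X\git G$ with $\cO_Y=(\pi_*\cO_X)^G$. Affine varieties have good quotients, as do semistable loci in projective varieties. If $X\git G$ exists, so does $X\git H=\Spec_Y(\pi_*\cO_X)^H$ for every smooth closed subgroup $H$ with reductive identity component. We write $X/H$ when $H$ is finite. These quotients commute with flat base change on $Y$.

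We use the following facts for a connected reductive group $G$. They hold in every characteristic; see \cite{MFK, Ses, Alp} for (G1) and (G3), and \cite{Ric} for (G2).
\begin{enumerate}
\item[(G1)] Each geometric fibre $X_y$ of a good quotient contains exactly one closed orbit $O_y$. The invariant functions on $(X_y)_{\rm red}$ are constant.
\item[(G2)] For a closed subgroup scheme $H\subset G$, the variety $G/H$ is affine if and only if $H^0_{\rm red}$ is reductive.
\item[(G3)] Let $W$ be projective over an affine variety $Z$, equivariantly, with an ample linearised line bundle. If all points of the semistable locus $W^{ss}$ have finite stabilisers, then the stack $[W^{ss}/G]$ is proper over $Z\git G$.
\end{enumerate}
Proper base change holds for such stacks \cite{Ols}. We also use Deligne's finiteness theorem and the K\"unneth formula over a field \cite{Del}.

A scheme is \emph{admissible} if it is a variety, or has the form $X_{(y)}$ for a morphism of varieties $X\to Y$. In the second case, groups are assumed to act on $X$ over $Y$, and sheaves to come from $X$. Constructible sheaves on an admissible scheme have finite cohomology, which vanishes above degree $2\dim X$. Finite group actions are always assumed to preserve the members of some affine open cover.

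A \emph{tower} $Z_\bullet$ is a sequence $Z_1\to Z_2\to\cdots$ of admissible schemes for which these dimensions are bounded. A single scheme is a constant tower. We put
\[
H^*(Z_\bullet)=\varprojlim H^*(Z_n),
\]
and call the tower \emph{acyclic} if this is $\Lambda$ in degree zero. For a map of towers $f:Z_\bullet\to Z'_\bullet$, the inverse limit of the relative groups sits in an exact sequence
\[
\cdots\to H^i(f)\to H^i(Z'_\bullet)\to H^i(Z_\bullet)\to H^{i+1}(f)\to\cdots .
\]
All the groups in these limits are finite. So the limits are exact, and a system with limit zero is pro-zero.

Finally we explain the last sentence of Theorem~\ref{main}. A map of $\ell$-profinite spaces is an equivalence exactly when it is an isomorphism on mod $\ell$ cohomology. The cohomology of a sequential colimit is the inverse limit of the cohomologies when these are finite. So the two formulations agree. In the same way, by the Whitehead theorem of Artin and Mazur \cite[Theorem 4.3]{AM}, contractibility away from $p$ means that the prime-to-$p$ completion of the \'etale homotopy type is weakly contractible.

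\section{Aside: the role of Frobenius}\label{aside}

In \cite{Tri} the topology of symmetric powers is used to explain a feature of zeta functions. Here the arithmetic is an input: we use Frobenius to compute a homotopy type.

Let $\Gm$ act on itself. Each quotient $\Gm/\Gamma_n$ is again $\Gm$, so no single finite quotient looks like the point $\Gm\git\Gm$. But the transition maps are power maps whose degrees are eventually divisible by $\ell$, and the circle dies in the colimit. Lang's theorem makes the same argument work for any group. The following is the idea behind \cite{FM}.

\begin{lemma}\label{lang}
For a connected reductive group $G$, the tower $\Gamma_n\backslash G$ is acyclic.
\end{lemma}

\begin{proof}
Let $F$ be the $p$-Frobenius endomorphism of $G$ and put $F_n=F^{n!}$. The Lang map $g\mapsto g^{-1}F_n(g)$ identifies $\Gamma_n\backslash G$ with $G$. Under these identifications, the transition map from level $n$ to level $m$ is
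\[
x\longmapsto x\,F_n(x)\cdots F_n^{s-1}(x),\qquad s=m!/n!.
\]
The endomorphism $F$ is a universal homeomorphism, so it acts bijectively on the finite group $H^*(G)$. Hence $F_n$ acts trivially for large $n$. By the K\"unneth formula, the transition map then induces the $s$th convolution power $\mathrm{id}^{*s}$ on the connected Hopf algebra $H^*(G)$.

Write $\mathrm{id}=\epsilon+\eta$, where $\epsilon$ is the projection to degree zero. It is the unit for convolution. The power $\eta^{*j}$ vanishes in degrees below $j$. So if $\ell^e>2\dim G$, then $\mathrm{id}^{*\ell^e}=\epsilon+\eta^{*\ell^e}=\epsilon$. For large $m$ the integer $s$ is divisible by $\ell^e$, and the transition map is zero in positive degrees.
\end{proof}

Corollary~\ref{frobenius} returns the favour. For $q\equiv 1\pmod \ell$, it says that the geometry of the quotient, however singular, contributes no Frobenius eigenvalue modulo $\ell$ that was not already present upstairs.

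\section{The topological category and finite groups}\label{topology}

Over $\mathbb C$, Corollary~\ref{conner} is proved in two steps. First, if $G$ acts on an affine variety $X$ and $G_c$ is a maximal compact subgroup, then $X\git G$ is homotopy equivalent to $X/G_c$ \cite{Nee, KPR}. Then Oliver's theorem is applied to $G_c$. One cannot replace $G_c$ by a union of finite subgroups: by Jordan's theorem, such a union is never dense when $G_c$ is connected and nonabelian. In characteristic $p$ the group $G(\overline{\F}_p)$ is Zariski dense, and Smith theory for finite groups is all that we shall need. We give the classical argument (see \cite[Chapter III]{Bre}) in the form required.

\begin{prop}\label{smith}
Let a finite group $\Phi$ act on towers $Z_\bullet$ and $Z'_\bullet$, and let $f:Z_\bullet\to Z'_\bullet$ be equivariant. Suppose that $H^i(f)=0$ for all $i>r$. Then $H^i(f/\Phi)=0$ for all $i>r$. If $\Phi$ is an $\ell$-group, the same holds for the map $f^\Phi$ of fixed loci.
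\end{prop}

\begin{proof}
Let $\rho:Z\to Z/\Phi$ be a quotient map, and $P\subset\Phi$ a Sylow $\ell$-subgroup. The invariants of $\Phi$ in $\rho_*\Lambda$ form the constant sheaf. The invariants of $P$ form the direct image of the constant sheaf on $Z/P$. Averaging over $\Phi/P$ therefore makes
\begin{equation}\label{transfer}
H^*(Z/\Phi)\longrightarrow H^*(Z/P)
\end{equation}
split injective, naturally in $Z$. This splitting comes from a map of sheaves, so it applies to relative groups too. We may thus assume that $\Phi$ is an $\ell$-group. Using a composition series, we may assume that it is cyclic of order $\ell$, with generator $g$.

Put $\sigma=1+g+\cdots+g^{\ell-1}$ and $\tau=1-g$. On $Z/\Phi$ let $A=\rho_*\Lambda$, and let $B$ be the direct image of the constant sheaf on $Z^\Phi$. There are exact sequences
\begin{gather*}
0\to\sigma A\to A\to\tau A\oplus B\to0,\qquad
0\to\tau A\to A\to\sigma A\oplus B\to0,\\
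0\to\sigma A\to\Lambda\to B\to0.
\end{gather*}
Indeed, at a free orbit the stalk of $A$ is $\Lambda[\Phi]$ and that of $B$ is zero. At a fixed point $A$ and $B$ have stalk $\Lambda$, while $\sigma A$ and $\tau A$ have stalk zero.

These sequences are natural in $Z$. For each of the five sheaves, let $h^i$ denote the inverse limit of the relative cohomology of $f/\Phi$ with those coefficients. Thus $h^i(A)=H^i(f)$, $h^i(B)=H^i(f^\Phi)$ and $h^i(\Lambda)=H^i(f/\Phi)$. For $i>r$, the first two sequences give injections
\[
h^i(\tau A)\oplus h^i(B)\hookrightarrow h^{i+1}(\sigma A),\qquad
h^i(\sigma A)\oplus h^i(B)\hookrightarrow h^{i+1}(\tau A).
\]
All these groups vanish for large $i$, since the dimensions are bounded. By descending induction they vanish for all $i>r$. The third sequence now gives $h^i(\Lambda)=0$ for $i>r$.
\end{proof}

In particular, finite quotients preserve cohomology isomorphisms and acyclic towers, and an $\ell$-group acting on an $\ell$-acyclic variety has a fixed point.

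\begin{rem}\label{eigen}
Suppose that an endomorphism $\varphi$ of a variety $Z$ commutes with $\Phi$. Take $f:\emptyset\to Z$. Every step of the proof is then $\varphi$-equivariant, and can be applied to the generalised $\alpha$-eigenspaces for $\alpha\in\overline{\F}_\ell$. So if $\alpha$ is an eigenvalue on $H^i(Z/\Phi)$, it is an eigenvalue on $H^j(Z)$ for some $j\geq i$.
\end{rem}

\section{Background and reductions}\label{reductions}

In this section and the next, $G$ is connected reductive and $\pi:X\to Y$ is a good quotient. The geometric input is that a small neighbourhood of a fibre looks, cohomologically, like the closed orbit in that fibre.

\begin{prop}\label{retract}
For every geometric point $y$ of $Y$, the restriction map $H^*(X_{(y)})\to H^*(O_y)$ is an isomorphism.
\end{prop}

We prove this in Section~\ref{retraction}. It reduces Theorem~\ref{main} to homogeneous spaces.

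\begin{prop}\label{local}
Suppose that the tower $O_y/\Gamma_n$ is acyclic for every geometric point $y$ of $Y$. Then Theorem~\ref{main} holds for $X$.
\end{prop}

\begin{proof}
Let $\pi_n:X/\Gamma_n\to Y$ be the projection. The sheaves $R^b\pi_{n*}\Lambda$ are constructible, and by flat base change their stalks are the groups $H^b(X_{(y)}/\Gamma_n)$. Propositions~\ref{retract} and~\ref{smith} give
\[
(R^b\pi_{n*}\Lambda)_y\cong H^b(O_y/\Gamma_n),
\]
compatibly with the transition maps. Since $O_y$ is connected, $\pi_{n*}\Lambda=\Lambda$.

Fix $b>0$ and $n$. For $m\ge n$, let $S_m$ be the set of points at which $R^b\pi_{m*}\Lambda\to R^b\pi_{n*}\Lambda$ has a nonzero stalk. The $S_m$ are constructible and decreasing. By hypothesis their intersection is empty. The constructible topology on $Y$ is compact, so some $S_m$ is empty. Hence $\varprojlim_n H^a(Y,R^b\pi_{n*}\Lambda)=0$ for $b>0$. Now take the inverse limit of the Leray spectral sequences of the $\pi_n$.
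\end{proof}

Note that this argument uses all geometric points of $Y$, not only the closed ones. We must therefore allow stabilisers that are not defined over $\overline{\F}_p$ as subgroups of $G$.

\section{Retracting onto the closed orbit}\label{retraction}

We prove Proposition~\ref{retract} by passing first from $X_{(y)}$ to the fibre, and then from the fibre to its closed orbit. The statement is local on $Y$, so we take $X$ affine. Both steps use the following well-known lemma (compare \cite{Bra}), whose proof is in the appendix.

\begin{lemma}\label{contraction}
Let $R=\bigoplus_{d\ge0}R_d$ be a graded ring in which $\ell$ is invertible, and let $\cM$ be a bounded below $\Gm$-equivariant complex on $\Spec R$. Then restriction to the vertex, $R\Gamma(\Spec R,\cM)\to R\Gamma(\Spec R_0,\cM)$, is an isomorphism.
\end{lemma}

\subsection{Base change}

The morphism $\pi$ is not proper. We shall exhibit its cohomology as a retract of that of a proper morphism over a cone.

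Let $\GL_r$ act on an affine variety $X$, and let $V$ be its standard representation. For $M\ge r$ put $E=\Hom(k^M,V)$, and let $E^\circ\subset E$ be the open set of surjections. Let $\cB$ be the variety of flags of quotients $V=Q_r\twoheadrightarrow\cdots\twoheadrightarrow Q_1$, with $\dim Q_i=i$.

\begin{lemma}\label{polarisation}
There is an ample linearised line bundle on $W=X\times E\times\cB$ whose semistable locus $W^{ss}$ has finite stabilisers, contains $X\times E^\circ\times\cB$, and is preserved by the scaling action of $\Gm$ on $E$.
\end{lemma}

This too is proved in the appendix.

\begin{prop}\label{basechange}
Let $\cK$ be a bounded constructible $G$-equivariant complex on $X$. For every geometric point $y$ of $Y$, the map $(R\pi_*\cK)_y\to R\Gamma(X_y,\cK)$ is an isomorphism.
\end{prop}

\begin{proof}
Put $\mathcal X=[X/G]$, and let $\rho:X\to\mathcal X$ be the projection. Smooth locally, $\rho$ is a product with $G$. By the K\"unneth formula, $R\rho_*\cK$ is bounded and constructible, and its formation commutes with base change. So it suffices to show that
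\begin{equation}\label{stacky}
H^i(\mathcal X_{(y)},\cK)\longrightarrow H^i(\mathcal X_y,\cK)
\end{equation}
is an isomorphism for each $i$ and each bounded constructible complex $\cK$ on $\mathcal X$.

Embed $G$ in some $\GL_r$. By (G2), the variety $\GL_r\times^GX$ is affine. Its quotient stack and its good quotient by $\GL_r$ are $\mathcal X$ and $Y$. We may therefore assume that $G=\GL_r$.

Take $W$ as in Lemma~\ref{polarisation}, and put $\cW=[W^{ss}/G]$. We pull $\cK$ back to $\cW$ without changing its name. By (G3), the morphism
\[
\psi:\cW\longrightarrow C=(X\times E)\git G
\]
is proper. It is equivariant for the scaling action on $E$. This action grades the coordinate ring of $C$ in nonnegative degrees, and the part of degree zero is the coordinate ring of $Y$. The complex $\cM=R\psi_*\cK$ is $\Gm$-equivariant.

Let $Y'$ be either $Y_{(y)}$ or $y$. Proper base change and Lemma~\ref{contraction} give
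\[
R\Gamma(\cW_{Y'},\cK)=R\Gamma(C_{Y'},\cM)=R\Gamma(Y',\cM)=\cM_y ,
\]
where $Y$ is embedded in $C$ as the vertex. Hence the analogue of \eqref{stacky} for $\cW$ is an isomorphism.

It remains to see that \eqref{stacky} is a retract of this analogue. The stack $\cW$ contains the open substack $\mathcal U=[(X\times E^\circ\times\cB)/G]$. The projection of $\mathcal U$ to $\mathcal X$ factors as
\[
\mathcal U\longrightarrow[(X\times\cB)/G]\longrightarrow\mathcal X .
\]
The first map is a bundle with fibre $E^\circ$. The complement of $E^\circ$ in $E$ has codimension $M-r+1$, so $H^j(E^\circ)=0$ for $0<j\le2(M-r)$. Thus for fixed $i$ and large $M$, the first map is an isomorphism on $H^i(-,\cK)$ over either base $Y'$. The second map is the flag bundle of a vector bundle. By the projective bundle formula, pullback along it has a retraction that is natural in $Y'$. So the composite
\[
H^i(\mathcal X_{Y'},\cK)\to H^i(\cW_{Y'},\cK)\to H^i(\mathcal U_{Y'},\cK)
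\]
has a retraction that is natural in $Y'$. A retract of an isomorphism is an isomorphism.
\end{proof}

\subsection{The closed orbit}

\begin{proof}[Proof of Proposition~\ref{retract}]
Let $K$ be the field of $y$, and put $Z=(X_y)_{\rm red}$ and $O=O_y$. By Proposition~\ref{basechange}, $H^*(X_{(y)})=H^*(Z)$. Let $\mathcal F$ be the extension by zero of the constant sheaf on $Z\setminus O$. We must show that $R\Gamma(Z,\mathcal F)=0$.

Let $I\subset K[Z]$ be the ideal of $O$, and form the deformation to the normal cone,
\[
\cN=\Spec\bigoplus_{d\in\mathbb Z}I^dt^{-d},\qquad I^d=K[Z]\text{ for }d\le0 .
\]
It carries commuting actions of $G$ and $\Gm$, the latter given by the grading. The locus $t\ne0$ is $Z\times\Gm$; let $u$ be its inclusion. The locus $t=0$ is the normal cone $\cN_0$ of $O$ in $Z$. The complex $\cK=Ru_*\pr^*\mathcal F$ is bounded, constructible and equivariant for both groups, and
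\begin{equation}\label{kunneth}
R\Gamma(\cN,\cK)=R\Gamma(Z,\mathcal F)\otimes R\Gamma(\Gm,\Lambda).
\end{equation}
We apply Proposition~\ref{basechange} to each group in turn.

First take the quotient by $G$. By (G1), $K[Z]^G=K$, so $I^G=0$. Hence $t:\cN\to\A^1$ is the good quotient. The complex $Rt_*\cK$ is $\Gm$-equivariant. Using Lemma~\ref{contraction} on $\A^1$, then Proposition~\ref{basechange}, then Lemma~\ref{contraction} on $\cN_0$, we get
\begin{equation}\label{vertex}
R\Gamma(\cN,\cK)=(Rt_*\cK)_0=R\Gamma(\cN_0,\cK)=R\Gamma(O,\cK).
\end{equation}
Here $O$ is the vertex of $\cN_0$.

Next take the quotient by $\Gm$. It is the natural map $\theta:\cN\to Z$, and $R\theta_*\cK=\mathcal F\otimes R\Gamma(\Gm,\Lambda)$. This vanishes at each closed point $o\in O$. So Proposition~\ref{basechange} gives $R\Gamma(\theta^{-1}(o),\cK)=0$. The fibre $\theta^{-1}(o)$ is the union of two closed cones, with opposite gradings: the fibre of $\cN_0$ over $o$, and the line $\{o\}\times\A^1$. They meet only in their common vertex $(o,0)$. By Lemma~\ref{contraction} and the Mayer--Vietoris sequence,
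\[
\cK_{(o,0)}=R\Gamma(\theta^{-1}(o),\cK)=0 .
\]
Thus $\cK$ vanishes on the vertex of $\cN_0$. By \eqref{vertex} and \eqref{kunneth}, $R\Gamma(Z,\mathcal F)=0$.
\end{proof}

\section{Lang and Smith}\label{end}

It remains to treat closed orbits. A quotient $\Gamma_n\backslash G/H$ can be formed in either order. We exploit this by applying the theorem to the stabiliser $H$, in a case where it is already known.

\begin{prop}\label{homogeneous}
Let $K$ be an algebraically closed field of characteristic $p$, let $G$ be a connected reductive group over $K$, and let $H\subset G$ be a closed subgroup scheme with $G/H$ affine. Then the tower $\Gamma_n\backslash G/H$ is acyclic.
\end{prop}

\begin{proof}
The map $G/H_{\rm red}\to G/H$ is a universal homeomorphism. By Proposition~\ref{smith} we may assume that $H$ is smooth. Put $Z_n=\Gamma_n\backslash G$. This is a tower of affine varieties with a right action of $H$, and $\Gamma_n\backslash G/H=Z_n\git H$.

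\emph{Step 1: $H$ is finite.} The tower $Z_\bullet$ is acyclic by Lemma~\ref{lang}. Hence $Z_\bullet/H$ is acyclic by Proposition~\ref{smith}.

\emph{Step 2: actions with finite stabilisers.} Step 1 holds for every connected reductive group over every algebraically closed field of characteristic $p$. By Proposition~\ref{local}, Theorem~\ref{main} therefore holds for every action, over any such field, whose geometric stabilisers are finite.

\emph{Step 3: $H$ is connected.} By (G2), $H$ is reductive. Choose a split form of $H$ over $\F_p$, and let $\Delta_m=H(\F_{p^{m!}})$. This form need not be related to the one chosen for $G$. The group $H$ acts on $Z_n$ with finite stabilisers, so Step 2 gives
\[
H^*(Z_n\git H)=\varprojlim_mH^*(Z_n/\Delta_m).
\]
Take the limit over $n$ and exchange the two limits:
\[
\varprojlim_nH^*(Z_n\git H)=\varprojlim_m\ \varprojlim_nH^*(\Gamma_n\backslash G/\Delta_m).
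\]
Each $\Delta_m$ is a finite subgroup of $G(K)$. So the inner limit is $\Lambda$ by Step 1, and the tower $Z_\bullet\git H$ is acyclic.

\emph{Step 4: the general case.} The finite group $H/H^0$ acts on the acyclic tower $Z_\bullet\git H^0$, with quotient $Z_\bullet\git H$. Apply Proposition~\ref{smith} once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $O_y$ is closed in the affine scheme $X_y$, so it is an affine homogeneous space. Combine Propositions~\ref{homogeneous} and~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariance}]
Suppose first that $G$ is connected. By Theorem~\ref{main} and the five lemma, $H^i(f\git G)=\varprojlim H^i(f/\Gamma_n)$. For $i>r$ every term vanishes, by Proposition~\ref{smith}. In general, apply this to $G^0$, and then apply Proposition~\ref{smith} to $G/G^0$. For (1) take $r=-1$, and for (2) take the morphism $\emptyset\to X$.
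\end{proof}

\begin{proof}[Proof of Corollary~\ref{conner}]
For the first claim, apply Theorem~\ref{invariance} to $X\to\Spec k$. Now let $X$ be contractible away from $p$. Put $Y=X\git G$ and $Y^0=X\git G^0$; both are $\ell$-acyclic for every $\ell\ne p$. Let $Y'\to Y$ be a torsor under a finite group $D$ of order prime to $p$. We must show that it is trivial.

Its pullback to $X$ is isomorphic to $X\times D$. Since $X$ is connected, $G$ acts on the second factor through a homomorphism $\chi:G/G^0\to D$. By flat base change,
\[
Y^0\times_YY'=Y^0\times D,\qquad Y'=(Y^0\times D)/(G/G^0).
\]
For $\ell\neq p$, a Sylow $\ell$-subgroup of $G/G^0$ has a fixed point on $Y^0$, by Proposition~\ref{smith}. It acts trivially on the fibre of $Y^0\times_YY'$ over that point, so $\chi$ kills it. Thus the image of $\chi$ is a $p$-group, and is therefore trivial. Hence $Y'=Y\times D$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{normaliser} and~\ref{frobenius}]
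Maximal tori are conjugate, so we may take $N$ to be the normaliser of a split maximal torus $T$. Let $\mathsf W=N/T$. The group $H^*(X\git G)$ is finite. By Theorem~\ref{main}, it injects into $H^*(X/\Gamma_n)$ for all large $n$. Put $Q=p^{n!}$, and take $n$ so large that $Q\equiv1\pmod\ell$, and $Q\equiv1\pmod4$ if $\ell=2$. The order of $\Gamma_n$ is a power of $p$ times
\[
|T(\F_Q)|\prod_i\frac{Q^{d_i}-1}{Q-1},
\]
where the $d_i$ are the degrees of $\mathsf W$. The $i$th factor has the same $\ell$-adic valuation as $d_i$, and $\prod d_i=|\mathsf W|$. So $N(\F_Q)$ contains a Sylow $\ell$-subgroup $P$ of $\Gamma_n$. By \eqref{transfer}, the map
\[
H^*(X\git G)\longrightarrow H^*(X/P)
\]
is injective. It factors through $H^*(X\git N)$, which proves Corollary~\ref{normaliser}.

In the situation of Corollary~\ref{frobenius}, enlarge $n$ so that $\F_q\subset\F_Q$. We can take $P$ to be generated by the $\ell$-primary part of $T(\F_Q)$ and a Sylow $\ell$-subgroup of $N(\F_q)$. The $q$-Frobenius $F$ fixes the second group and raises elements of the first to the $q$th power. As $q\equiv1\pmod\ell$, some power $\varphi=F^{\ell^e}$ fixes $P$ pointwise. So $\varphi$ commutes with the action of $P$ on $X_{\overline{\F}_q}$.

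Let $\alpha$ be an eigenvalue of $F$ on $H^i(X\git G)$. Then $\alpha^{\ell^e}$ is an eigenvalue of $\varphi$ on $H^i(X/P)$. By Remark~\ref{eigen}, it is an eigenvalue of $\varphi$ on $H^j(X)$ for some $j\ge i$. The map $x\mapsto x^{\ell^e}$ is injective on $\overline{\F}_\ell$, so $\alpha$ is an eigenvalue of $F$ on $H^j(X)$.
\end{proof}

\section{Appendix: Proofs of two lemmas}

\begin{proof}[Proof of Lemma~\ref{contraction}]
Put $C=\Spec R$. Replacing $\cM$ by the extension by zero of its restriction to the complement of the vertex, we may assume that $\cM$ vanishes on the vertex. We must then show that $R\Gamma(C,\cM)=0$.

The action extends to a morphism $a:\A^1\times C\to C$, which sends $\{0\}\times C$ to the vertex. By equivariance, $a^*\cM$ is the extension by zero of $\pr^*\cM$ from $\Gm\times C$. Homotopy invariance of \'etale cohomology shows that $\pr^*\cM$ has the same cohomology on $\A^1\times C$ as on $\{0\}\times C$. Hence $R\Gamma(\A^1\times C,a^*\cM)=0$. The identity of $R\Gamma(C,\cM)$ factors through this complex, by pulling back along $a$ and restricting to $\{1\}\times C$.
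\end{proof}

\begin{proof}[Proof of Lemma~\ref{polarisation}]
For positive integers $a_1,\dots,a_r$, let
\[
\cL_a=\bigotimes_{i=1}^r(\det Q_i)^{\otimes a_i}.
\]
This is an ample linearised line bundle on $W$. Scaling on $E$ lifts to $\cL_a$ and commutes with $\GL_r$, so it preserves $W^{ss}$.

Any $i$ basis vectors of $k^M$ define an invariant section of $\det Q_i$, namely the wedge product of their images in $Q_i$. At a point of $X\times E^\circ\times\cB$, one of these sections is nonzero for each $i$. A product of their powers is an invariant section of $\cL_a$ that is nonzero at the point. So $X\times E^\circ\times\cB\subset W^{ss}$ for every $a$.

We now choose $a$. Let $T$ be the diagonal torus. Only finitely many subtori $S\subset T$ occur as the reduced identity component of the stabiliser in $T$ of a point of $W$. To see this, embed $X$ in a representation and $\cB$ in the projective space of a representation; the stabiliser of a point then depends only on which of its weight components vanish. Every component of $\cB^S$ is proper and $T$-stable, so it contains a $T$-fixed point. Hence $S$ acts on the fibre of $\cL_a$ at any $S$-fixed point by the restriction of one of the characters
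\[
w(a_1\varpi_1+\cdots+a_r\varpi_r),\qquad w\in S_r,
\]
where $\varpi_i$ is the weight of $\det Q_i$ at the standard flag. The $\varpi_i$ form a basis of the character lattice of $T$. So, avoiding finitely many proper linear subspaces, we can choose $a$ such that none of these characters is trivial on any of the nontrivial tori $S$.

Suppose that a semistable point has a stabiliser of positive dimension. Choose an invariant section $s$ of a positive power of $\cL_a$ that is nonzero there. The open set $W_s$ is affine. The orbit closure of the point in $W_s$ contains a closed orbit, whose stabilisers again have positive dimension. By (G2), they contain nontrivial tori. So some point of $W_s$ is fixed by one of the nontrivial tori $S$. As $s$ is invariant and nonzero at that point, $S$ acts trivially on the fibre of $\cL_a$. This contradicts the choice of $a$.
\end{proof}

\end{document}
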